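\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pv}{P.V.}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\title[Closed surfaces with contractive Riesz transform]
{Spheres as the only closed surfaces with contractive Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closed $n$-dimensional surfaces in $\R^d$ on which the vector Riesz
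transform has the least $L^2$ norm. They are exactly the round spheres. This holds in
every dimension and codimension, with no regularity assumed beyond rectifiability.
In particular, the single identity $\sum_j R_j^2=-\id$ characterizes spheres among closed
surfaces. The earlier characterization required this identity together with all the
relations $R_jR_k=R_kR_j$, and was limited to boundaries of two-sided chord-arc domains.
We also prove a sharp inequality of Fenchel type for the Riesz transform of the area
measure, and we solve the extremal problem for smooth non-compact surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $1\le n<d$. The Riesz transform on an $n$-dimensional surface $\Sigma\subset\R^d$ is
the vector-valued singular integral
$$
Rf(x)=\big(R_1f(x),\dots,R_df(x)\big)
=\frac{\Gamma(\frac{n+1}2)}{\pi^{\frac{n+1}2}}\,
\pv\int_\Sigma\frac{x-y}{|x-y|^{n+1}}\,f(y)\,d\Ha^n(y),\qquad x\in\Sigma.
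$$
When $\Sigma$ is an $n$-plane, the Fourier transform shows that
\begin{align}
\sum_{j=1}^dR_j^2&=-\id, \label{sq}\\
R_jR_k&=R_kR_j,\qquad 1\le j,k\le d. \label{com}
\end{align}
Each $R_j$ is skew-adjoint, so \eqref{sq} says that $R$ is an isometry of $L^2(\Sigma)$
into $L^2(\Sigma;\R^d)$. On a line, \eqref{sq} is the inversion formula for the Hilbert
transform.

On a general surface the norm $\|R\|$ reflects the geometry. For Ahlfors regular sets it is
finite precisely when the set is uniformly rectifiable. The sufficiency belongs to the
theory of David and Semmes \cite{DS}. The necessity was proved in \cite{MaMeV} for $n=1$,
in \cite{NTV} for $n=d-1$, and in the recent preprint \cite{OA} in the remaining cases.
Higher regularity of a boundary can also be read off from $R$, see \cite{MiMiV}.
Here we consider the extremal problem. Magnifying $\Sigma$ near a point with a tangent
plane shows that $\|R\|\ge1$. Which surfaces have $\|R\|=1$?

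The closest result we know is due to Hofmann, Marmolejo-Olea, Mitrea, P\'erez-Esteva and
Taylor \cite{HMMPT}. They proved that an Ahlfors regular boundary of a two-sided NTA domain
in $\R^{n+1}$ satisfies both \eqref{sq} and \eqref{com} if and only if it is a sphere or a
hyperplane. Together, the two sets of identities make the Cauchy--Clifford operator
self-adjoint, and self-adjointness is a pointwise condition on an explicit kernel. The same
mechanism characterizes balls through the Cauchy integral \cite{KS}, the
Bochner--Martinelli integral \cite{Bo} and the double layer potential \cite{Li}. It does
not apply to our question. The condition $\|R\|\le1$ is an inequality, it concerns scalar
functions only, and in codimension greater than one there is no domain and no Cauchy
formula. We have not found the question treated in the literature, even for smooth
surfaces in $\R^3$.

Our main result, Theorem \ref{thm:main}, answers it for all closed surfaces:
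$\|R\|=1$ holds only for round spheres. A closed surface is here any bounded rectifiable
cycle modulo $2$. It need not be connected, orientable, Ahlfors regular, or a manifold.
For compact boundaries this removes from the theorem of \cite{HMMPT} the relations
\eqref{com}, the regularity hypotheses and the restriction on the codimension, and it
weakens \eqref{sq} to an inequality.

Let us describe the method informally. We never estimate $Rf$ directly. Instead we look
for vector fields $F$ such that the singular integral $R^*F$ equals a local term plus an
ordinary integral, and we insert them into $\|R^*F\|_2\le\|F\|_2$. Span $\Sigma$ by an
$(n+1)$-dimensional surface $M$ of least area, and let $\nu$ be its outer conormal. The
divergence of the Riesz kernel along any $(n+1)$-plane is non-negative, and this gives
\begin{equation}\label{heur}
R^*\nu(y)\ge1+c\int_M\frac{\dist(y,x+T_xM)^2}{|x-y|^{n+3}}\,d\Ha^{n+1}(x),
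\qquad y\in\Sigma,
\end{equation}
with $c>0$. If $\|R\|\le1$, the integral must vanish. Then $\Sigma$ lies in an
$(n+1)$-plane, it bounds a set $\Omega$ there, and $R\one=\nu$. Next we use the fields
$F_j=x_j\nu-\kappa e_j$. For a suitable constant $\kappa$ they satisfy
$$
\sum_j\Big(\|R^*F_j\|_2^2-\|F_j\|_2^2\Big)=\int_\Sigma|2\nabla N-\kappa\nu|^2\,d\Ha^n,
$$
where $N$ is the Newtonian potential of $\Omega$. Hence $\nu$ is the restriction of a
continuous vector field. This makes $\Sigma$ a $C^1$ hypersurface, and it also produces a
solution of Serrin's overdetermined problem.

The computation behind \eqref{heur} is that of the monotonicity formula at the boundary of
a minimal surface, see Allard \cite{Al} and Ekholm, White and Wienholtz \cite{EWW}. We also
borrow from \cite{EWW} the description of the conormal by an inequality for the first
variation. The intermediate identity $R\one=\nu$ says that the uniform charge on
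$\partial\Omega$ is in electrostatic equilibrium. Gruber conjectured that this
characterizes balls. That was proved for smooth domains by Reichel \cite{Re} and for convex
ones by Mendez and Reichel \cite{MR}; see \cite{EKS} for the plane. For such domains one
could stop at this point. The fields $F_j$ let us finish with no a priori regularity.

For smooth surfaces of dimension $n\ge2$ there is also a local obstruction. The operator
$R^*R-\id$ has order $-2$, and the mean value of its principal symbol is a positive
multiple of the squared length of the trace-free second fundamental form. This settles the
extremal problem for connected smooth non-compact surfaces, see Theorem \ref{thm:open}.
We do not settle it for surfaces of dimension $n\ge2$ that are both unbounded and rough.

Section \ref{sec:prel} contains the definitions and the statements. The theorems are
derived in Section \ref{sec:proof} from two lemmas, whose proofs occupy Sections
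\ref{sec:fill} and \ref{sec:codim}. The symbol is computed in the Appendix.

\subsection*{Notation}
$B(x,r)$ is the open ball, $\Ha^k$ is the $k$-dimensional Hausdorff measure, and $|E|$ is
the Lebesgue measure of $E\subset\R^{n+1}$. We write $\omega$ for the volume of the unit
ball of $\R^{n+1}$, $\one$ for the constant function, and $\one_E$ for the indicator of
$E$. The reduced boundary of a set $\Omega$ of finite perimeter is $\partial^*\Omega$, and
$P(\Omega)=\Ha^n(\partial^*\Omega)$. The symbols $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|_2$ refer to the measure under consideration. Functions are real-valued, except
where symbols are involved; complexification does not change the norms in question.

\section{Preliminaries and statement of results}\label{sec:prel}

Put $c_n=\Gamma(\frac{n+1}2)\pi^{-\frac{n+1}2}=2/\Ha^n(\mathbb S^n)$ and
$$
K(x)=c_n\frac{x}{|x|^{n+1}},\qquad
K_\eps(x)=c_n\frac{x}{(|x|^2+\eps^2)^{(n+1)/2}},\qquad x\in\R^d,\quad\eps>0.
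$$
Let $\mu$ be a Radon measure on $\R^d$ without atoms. As usual, we say that the Riesz
transform is bounded on $L^2(\mu)$ if the operators
$f\mapsto\int_{|x-y|>\eps}K(x-y)f(y)\,d\mu(y)$ are bounded from $L^2(\mu)$ to
$L^2(\mu;\R^d)$ uniformly in $\eps$. By a lemma of David
\cite[Part III, Proposition 1.4]{Da}, this implies
\begin{equation}\label{growth}
\mu(B(x,r))\le Cr^n,\qquad x\in\R^d,\quad r>0.
\end{equation}
In particular, $\mu$ then vanishes on $\Ha^n$-null sets.

The truncated kernel differs from $K_\eps$ by at most $C\eps(|x|+\eps)^{-n-1}$. By
\eqref{growth} and Schur's test, the operators with kernels $K_\eps(x-y)$ are therefore
uniformly bounded too. Since the kernels are odd, both families converge weakly as
$\eps\to0$ to the operator $R=R_\mu$ determined by
\begin{equation}\label{weak}
\langle Rf,F\rangle=\frac12\iint K(x-y)\cdot\big(F(x)f(y)-F(y)f(x)\big)\,d\mu(x)\,d\mu(y)
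\end{equation}
for compactly supported Lipschitz $f$ and $F$. The last integral converges absolutely by
\eqref{growth}. Whenever the principal value exists $\mu$-a.e., it equals $Rf$. The
components $R_j$ are skew-adjoint, and
\begin{equation}\label{adj}
R^*F(y)=\lim_{\eps\to0}\int K_\eps(x-y)\cdot F(x)\,d\mu(x)
\qquad\textrm{weakly in }L^2(\mu).
\end{equation}

We denote by $\|R_\mu\|$ the norm of $R_\mu\colon L^2(\mu)\to L^2(\mu;\R^d)$, and put
$\|R_\mu\|=\infty$ if the Riesz transform is not bounded. When $\mu=\Ha^n|_\Sigma$ we write
$R_\Sigma$. The norm $\|R_\Sigma\|$ is invariant under similarities. Restricting $\mu$ to a
Borel set replaces $R_\mu$ by a compression, so
\begin{equation}\label{mono}
\|R_{\mu|_E}\|\le\|R_\mu\|.
\end{equation}

The following fact is known, see \cite{HMMPT}. We include the proof because its formulas
are used later.

\begin{pro}\label{pro:sphere}
If $S\subset\R^d$ is a round $n$-sphere, then $R_S$ is an isometry.
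\end{pro}

\begin{proof}
We may assume that $S$ is the unit sphere of $\R^{n+1}$. There $K=2\nabla\Phi$, where
$\Phi$ is the fundamental solution of the Laplacian. Let $Y$ be a spherical harmonic of
degree $l$, with $(n,l)\ne(1,0)$. The potential $\Phi*(Y\Ha^n|_S)$ equals
$$
-\frac{|x|^{l}\,Y(x/|x|)}{2l+n-1}\quad\textrm{for }|x|<1,\qquad
-\frac{|x|^{1-n-l}\,Y(x/|x|)}{2l+n-1}\quad\textrm{for }|x|>1.
$$
By the classical jump relation, $R_SY$ is the sum of the two one-sided gradients:
$$
R_SY(x)=\frac{(n-1)Y(x)\,x-2\nabla_SY(x)}{2l+n-1}.
$$
For $n=1$ and $Y=\one$ the potential is $\log^+|x|$, and $R_S\one(x)=x$. Since
$(n-1)^2+4l(l+n-1)=(2l+n-1)^2$, the operator $R_S$ maps an orthonormal basis of spherical
harmonics to an orthonormal system.
\end{proof}

We use flat chains modulo $2$, for which we refer to \cite{Fl} and \cite[4.2.26]{Fe}.
A bounded, countably $k$-rectifiable Borel set of finite $\Ha^k$ measure defines such a
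chain. Its mass is its measure, and addition of chains is symmetric difference of sets.
By a \emph{closed surface} we mean a bounded, countably $n$-rectifiable Borel set $\Sigma$
with $0<\Ha^n(\Sigma)<\infty$ whose boundary modulo $2$ is zero. Examples are compact $C^1$
submanifolds without boundary, rectifiable Jordan curves, and reduced boundaries of bounded
sets of positive measure and finite perimeter in $\R^{n+1}$. Moreover, the set carrying a
non-zero compactly supported integral cycle contains a closed surface. To see this, divide
the multiplicities by their largest common power of $2$ and keep the part where they are
odd.

We can now state the results.

\begin{thm}\label{thm:main}
Let $1\le n<d$, let $\Sigma\subset\R^d$ be a closed surface, and let $\mu$ be a Radon
measure without atoms such that $\mu\ge\Ha^n|_\Sigma$. Then $\|R_\mu\|\ge1$. Equality holds
if and only if $\mu=\Ha^n|_S$ for a round $n$-sphere $S$.
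\end{thm}

\begin{cor}\label{cor:main}
For a closed surface $\Sigma\subset\R^d$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\|R_\Sigma\|\le1$.
\item[(b)] The Riesz transform is bounded on $L^2(\Ha^n|_\Sigma)$ and satisfies \eqref{sq}.
\item[(c)] Up to an $\Ha^n$-null set, $\Sigma$ is a round $n$-sphere.
\end{itemize}
\end{cor}

Closedness cannot be dropped, since by \eqref{mono} every Borel subset of a sphere or a
plane satisfies (a). On closed surfaces the lower bound for the norm is already witnessed
by the constant function, and even in $L^1$. Below, $\perp$ denotes the component normal to
the approximate tangent plane of $\Sigma$. One may regard $(R\one)^\perp$ as a non-local
mean curvature vector, and the next result as an analogue of Fenchel's inequality.

\begin{thm}\label{thm:fenchel}
Let $\Sigma\subset\R^d$ be a closed surface with $\|R_\Sigma\|<\infty$. Then
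$$
\int_\Sigma\big|(R_\Sigma\one)^\perp\big|\,d\Ha^n\ge\Ha^n(\Sigma),
$$
and equality holds for round spheres.
\end{thm}

For non-compact surfaces we have the following.

\begin{thm}\label{thm:open}
Let $\Sigma\subset\R^d$ have locally finite $\Ha^n$ measure, and let $\|R_\Sigma\|\le1$.
\begin{itemize}
\item[(a)] If $n\ge2$ and $\Sigma$ is a connected $n$-dimensional $C^\infty$ submanifold,
not necessarily complete, then $\Sigma$ is an open subset of an $n$-plane or of a round
$n$-sphere.
\item[(b)] If $n=1$ and $\Sigma$ is the image of a proper, injective, locally rectifiable
curve $\R\to\R^d$, then $\Sigma$ is a line.
\end{itemize}
\end{thm}

Thus planes and spheres are the only connected, properly embedded smooth submanifolds with
$\|R_\Sigma\|=1$. Item (a) rests on the next result. In it $A$ is the normal-valued second
fundamental form, $H$ is its trace, and $|A\theta|^2=\sum_i|A(\theta,\tau_i)|^2$ for an
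orthonormal basis $\{\tau_i\}$ of the tangent space.

\begin{pro}\label{pro:symbol}
Let $n\ge2$ and let $\Sigma\subset\R^d$ be a compact $n$-dimensional $C^\infty$ submanifold
without boundary. Then $R_\Sigma^*R_\Sigma-\id$ is a classical pseudodifferential operator
of order $-2$. Its principal symbol at a unit covector $\theta$ is
$$
p(\theta)=\frac12\Big(|A|^2-H\cdot A(\theta,\theta)-3|A\theta|^2+3|A(\theta,\theta)|^2\Big).
$$
The mean value of $p$ over the unit sphere of a cotangent space is
$$
\frac{n-1}{2(n+2)}\Big(|A|^2-\frac{|H|^2}n\Big).
$$
\end{pro}

\section{Proofs of the main results}\label{sec:proof}

The first preparatory result is the precise form of \eqref{heur}. It is proved in
Section \ref{sec:fill}.

\begin{lem}\label{lem:fill}
Let $\Sigma\subset\R^d$ be a closed surface. There exist a bounded $(n+1)$-rectifiable set
$M$ with $0<\Ha^{n+1}(M)<\infty$ and a normal vector field $\nu$ on $\Sigma$ with
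$|\nu|\le1$ that have the following property. The functions
$$
q_\eps(y)=\int_\Sigma K_\eps(x-y)\cdot\nu(x)\,d\Ha^n(x),\qquad y\in\R^d,
$$
are non-negative, and outside an $\Ha^n$-null set
$\liminf_{\eps\to0}q_\eps\ge\one_\Sigma+b$, where
$$
b(y)=(n+1)c_n\int_M\frac{\dist(y,x+T_xM)^2}{|x-y|^{n+3}}\,d\Ha^{n+1}(x).
$$
\end{lem}

The second concerns codimension one and is proved in Section \ref{sec:codim}. Recall that a
set $\Omega$ of finite perimeter is \emph{indecomposable} if it cannot be split into two
sets of positive measure whose perimeters add up to $P(\Omega)$. For a bounded measurable
$\Omega\subset\R^{n+1}$ put
$$
G_\Omega(y)=\int_\Omega K(y-x)\,dx,\qquad y\in\R^{n+1}.
$$
This field is continuous, because $K$ is locally integrable in $\R^{n+1}$.

\begin{lem}\label{lem:codim}
Let $\Omega\subset\R^{n+1}$ be a bounded indecomposable set of finite perimeter with
$|\Omega|>0$ and outer normal $\nu$. If $\|R_{\partial^*\Omega}\|\le1$, then
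$$
G_\Omega=\kappa\nu\quad\Ha^n\textrm{-a.e.\ on }\partial^*\Omega,
\qquad\textrm{where}\quad\kappa=2|\Omega|/P(\Omega).
$$
\end{lem}

We shall also need three known theorems about subsets of $\R^{n+1}$.
\begin{itemize}
\item[(F1)] A set $\Omega$ of finite positive measure and finite perimeter is, up to a null
set, a disjoint union of at most countably many indecomposable sets $\Omega_i$ of positive
measure with $\sum_iP(\Omega_i)=P(\Omega)$. Consequently
$\partial^*\Omega_i\subset\partial^*\Omega$ up to $\Ha^n$-null sets. See
\cite[Theorem 1]{ACMM}.
\item[(F2)] If the outer normal of a set $\Omega$ of finite perimeter agrees $\Ha^n$-a.e.\
on $\partial^*\Omega$ with a continuous field on $\R^{n+1}$, then $\partial^*\Omega$ is a
closed set and a $C^1$ hypersurface. This is De Giorgi's criterion, see
\cite[Theorem 4.11]{Gi}; the hypothesis ensures that the normal exists, and is given by
that field, at every point of the support of the perimeter measure.
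\item[(F3)] Let $D$ be a bounded $C^1$ domain. If some $u\in W^{1,2}(\R^{n+1})$ vanishes
outside $D$ and satisfies $\Delta u=c\,\Ha^n|_{\partial D}-\one_D$ with a constant $c>0$,
then $D$ is a ball. This is Serrin's theorem \cite{Se}; in this form it is contained in the
main theorem of Figalli and Zhang \cite{FZ}. The function $u$ to which we apply it belongs
to $C^1(\overline D)$, a case already covered by Vogel \cite{Vo}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Spheres give equality by Proposition \ref{pro:sphere}. For the remaining assertions we may
assume that $\|R_\mu\|<\infty$. We proceed in three steps.

\noindent\textbf{Step 1.} \emph{The lower bound and the reduction of the codimension.}
Write $\Ha^n|_\Sigma=w\mu$, where $0\le w\le\one_\Sigma$. Let $M$, $\nu$, $q_\eps$ and $b$
be as in Lemma \ref{lem:fill}, and let $F=w\nu\in L^2(\mu;\R^d)$. By \eqref{adj}, $R^*F$ is
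the weak limit of $q_\eps$. Pairing with an arbitrary non-negative function in $L^2(\mu)$
and applying Fatou's lemma, we get
\begin{equation}\label{key}
R^*F\ge\one_\Sigma+b\qquad\mu\textrm{-a.e.}
\end{equation}
Here we used that $\mu$ vanishes on $\Ha^n$-null sets. Therefore
$$
\mu(\Sigma)+\int b^2\,d\mu\le\|R^*F\|_2^2\le\|R_\mu\|^2\int_\Sigma w^2\,d\mu .
$$
In particular $\mu(\Sigma)<\infty$, and since $w\le1$ it follows that $\|R_\mu\|\ge1$.

From now on let $\|R_\mu\|=1$. Then $w=1$ $\mu$-a.e.\ on $\Sigma$, that is,
$\mu|_\Sigma=\Ha^n|_\Sigma$. Moreover $b=0$ $\mu$-a.e. Since $\Ha^{n+1}(M)>0$, Fubini's
theorem provides a point $x\in M$ such that $\mu$-a.e.\ $y$ lies in the $(n+1)$-plane
$x+T_xM$. We identify this plane with $\R^{n+1}$. The chain $\Sigma$ is now a cycle in
$\R^{n+1}$, so it bounds a compactly supported $(n+1)$-chain there. Such a chain is a
bounded set $\Omega$ of finite perimeter, and $\Sigma=\partial^*\Omega$ up to an
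$\Ha^n$-null set. As $P(\Omega)>0$, we have $|\Omega|>0$.

\noindent\textbf{Step 2.} \emph{The surface $\Sigma$ contains a sphere.}
Let $\Omega_1$ be one of the sets given by (F1). By \eqref{mono}, Lemma \ref{lem:codim}
applies to $\Omega_1$. Hence, by (F2), $\partial^*\Omega_1$ is a compact $C^1$
hypersurface. Let $S$ be one of its connected components. By the Jordan--Brouwer theorem,
$S$ is the boundary of a bounded $C^1$ domain $D$. Being open and connected, $D$ is
indecomposable. Since $S\subset\Sigma$ up to a null set, we have $\mu|_S=\Ha^n|_S$, and
Lemma \ref{lem:codim} applies to $D$ as well. By continuity, $G_D=\kappa\nu_D$ everywhere
on $S$, where $\nu_D$ is the outer normal of $D$ and $\kappa=2|D|/P(D)$.

Let $N=\Phi*\one_D$. Then $N\in C^1(\R^{n+1})\cap W^{2,2}_{\mathrm{loc}}(\R^{n+1})$,
$\Delta N=\one_D$ and $2\nabla N=G_D$. The tangential gradient of $N$ vanishes on the
connected hypersurface $S$, so $N$ equals a constant $N_0$ there. The function
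$u=(N_0-N)\one_D$ is Lipschitz. For any test function $\varphi$, the divergence theorem
gives
$$
-\int\nabla u\cdot\nabla\varphi\,dx=\int_D\nabla N\cdot\nabla\varphi\,dx
=\frac\kappa2\int_S\varphi\,d\Ha^n-\int_D\varphi\,dx .
$$
By (F3), $D$ is a ball.

\noindent\textbf{Step 3.} \emph{There is no mass off the sphere.}
After a translation and a dilation, with $\mu$ rescaled like $\Ha^n$, we may assume that
$S$ is the unit sphere. Let $f\in L^2(\mu)$ vanish outside $S$. By
Proposition \ref{pro:sphere},
$$
\|f\|_2^2\ge\|R_\mu f\|_2^2
=\|f\|_2^2+\int_{\R^{n+1}\setminus S}\bigg|\int_SK(x-y)f(y)\,d\Ha^n(y)\bigg|^2d\mu(x).
$$
So the inner integral vanishes for $\mu$-a.e.\ $x\notin S$. We evaluate it by the formulas
from the proof of Proposition \ref{pro:sphere}. For $f=\one_S$ and $|x|>1$ it equals
$2x/|x|^{n+1}$. For $f(y)=y_1\one_S(y)$ and $|x|<1$ it equals $-2e_1/(n+1)$. Neither field
has zeros, hence $\mu(\R^{n+1}\setminus S)=0$ and $\mu=\Ha^n|_S$.
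\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $R^*R=-\sum_jR_j^2$, condition (b) says that $R_\Sigma$ is an isometry. Thus (b)
implies (a). Theorem \ref{thm:main} shows that (a) implies (c), and
Proposition \ref{pro:sphere} that (c) implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fenchel}]
We use \eqref{key} with $\mu=\Ha^n|_\Sigma$ and $F=\nu$. Since $\nu$ is normal and
$|\nu|\le1$,
$$
\int_\Sigma|(R\one)^\perp|\,d\Ha^n\ge\langle R\one,\nu\rangle
=\langle\one,R^*\nu\rangle\ge\Ha^n(\Sigma).
$$
On the unit sphere $R\one(x)=x$, so equality holds there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We first prove (a). Every point of $\Sigma$ has a neighborhood $O\subset\Sigma$ which is
also an open subset of a compact smooth submanifold $\Sigma'$ without boundary. Indeed, a
small piece of $\Sigma$ is the image of a piece of a round sphere under a diffeomorphism of
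$\R^d$. Take $\varphi\in C_c^\infty(O)$ and a smooth real function $\psi$ with $d\psi\ne0$
on $\supp\varphi$, and put $f_\lambda=\varphi e^{i\lambda\psi}$. The kernel $K(x-y)$ is
smooth for $x\in\Sigma'\setminus O$ and $y$ near $\supp\varphi$. Integration by parts
therefore shows that $R_{\Sigma'}f_\lambda=O(\lambda^{-2})$ uniformly on
$\Sigma'\setminus O$ as $\lambda\to\infty$. Since $\|R_O\|\le1$ by \eqref{mono},
$$
\|R_{\Sigma'}f_\lambda\|_2^2-\|f_\lambda\|_2^2\le C\lambda^{-4}.
$$
By Proposition \ref{pro:symbol}, the left-hand side equals
$\lambda^{-2}\int p(d\psi)|\varphi|^2\,d\Ha^n+O(\lambda^{-3})$, where $p$ is extended
homogeneously of degree $-2$. As $\varphi$ and $\psi$ are arbitrary, $p\le0$ over $O$.
Taking mean values we get $|A|^2\le|H|^2/n$, so the trace-free part of $A$ vanishes. A
connected totally umbilical submanifold of $\R^d$ of dimension $n\ge2$ is an open subset of
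an $n$-plane or of a round $n$-sphere, and (a) follows.

To prove (b), let $\mu=\Ha^1|_\Sigma$, fix $a\in\Sigma$, and put
$f(x)=(1+|x-a|^2)^{-1}$ and $F(x)=(x-a)f(x)$. By \eqref{growth},
$f\in L^1(\mu)\cap L^2(\mu)$ and $F\in L^2(\mu;\R^d)$. We multiply $f$ and $F$ by the same
cutoff function, apply \eqref{weak} with $K(z)\cdot z=1/\pi$, and remove the cutoff. This
gives
$$
\frac1{2\pi}\Big(\int f\,d\mu\Big)^2=\langle Rf,F\rangle
\le\frac12\big(\|f\|_2^2+\|F\|_2^2\big)=\frac12\int f\,d\mu .
$$
Hence $\int f\,d\mu\le\pi$. On each of the two halves of $\Sigma$ issuing from $a$, the arc
length $s$ measured from $a$ runs over $(0,\infty)$ and satisfies $|x-a|\le s$. So each
half contributes at least $\int_0^\infty(1+s^2)^{-1}ds=\pi/2$, with equality only if it is
a ray. Thus both halves are rays, for every $a\in\Sigma$, and $\Sigma$ is a line.
\end{proof}

\section{Proof of Lemma \ref{lem:fill}}\label{sec:fill}

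The cone over $\Sigma$ is a compactly supported chain with boundary $\Sigma$. The nearest
point projection onto a closed ball containing $\Sigma$ does not increase mass. Hence the
compactness theorem for chains modulo $2$ and the lower semicontinuity of mass
\cite[4.2.26]{Fe} yield a bounded $(n+1)$-rectifiable set $M$ with $\partial M=\Sigma$ that
has least mass among all compactly supported chains with this boundary. Since $\Sigma$ is
not the zero chain, $\Ha^{n+1}(M)>0$. We need two standard properties of $M$. We prove
them because $\Sigma$ is merely rectifiable.

\begin{lem}\label{lem:var}
There is a normal field $\nu$ on $\Sigma$ with $|\nu|\le1$ such that
$$
\int_M\dv_MX\,d\Ha^{n+1}=\int_\Sigma X\cdot\nu\,d\Ha^n,\qquad X\in C^\infty(\R^d;\R^d).
$$
\end{lem}

\begin{proof}
Let $h(t,x)=h_t(x)=x+tX(x)$. For small $t>0$ the chain $h_{t\#}M$ has mass
$$
\Ha^{n+1}(M)+t\int_M\dv_MX\,d\Ha^{n+1}+O(t^2).
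$$
The chain $h_\#([0,t]\times\Sigma)$ has boundary $h_{t\#}\Sigma+\Sigma$. By the area
formula its mass is at most $t\int_\Sigma|X^\perp|\,d\Ha^n+O(t^2)$. The sum of the two
chains has boundary $\Sigma$. Comparing its mass with that of $M$, for both $X$ and $-X$,
we obtain
$$
\bigg|\int_M\dv_MX\,d\Ha^{n+1}\bigg|\le\int_\Sigma|X^\perp|\,d\Ha^n .
$$
So the integral on the left is a linear functional of
$X^\perp\in L^1(\Ha^n|_\Sigma;\R^d)$ of norm at most $1$. By the Hahn--Banach theorem it is
represented by a field of length at most $1$. We let $\nu$ be the normal part of that field.
\end{proof}

\begin{lem}\label{lem:dens}
For $\Ha^n$-a.e.\ $y\in\Sigma$,
$$
\liminf_{r\to0}\frac{\Ha^{n+1}(M\cap B(y,r))}{\omega r^{n+1}}\ge\frac12 .
$$
\end{lem}

\begin{proof}
By rectifiability and the density theorems, for $\Ha^n$-a.e.\ $y\in\Sigma$ there is an
$n$-dimensional $C^1$ submanifold $L\ni y$ such that
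\begin{equation}\label{approx}
\Ha^n\big((\Sigma\triangle L)\cap B(y,r)\big)=o(r^n),\qquad r\to0 .
\end{equation}
We may assume that $y=0$ and $T_0L=\R^n\times\{0\}$. Write $x=(x',x'')\in\R^n\times\R^{d-n}$
and $B_r=B(0,r)$, and fix $0<\delta<1$. For small $r$, the set $L\cap B_r$ lies in
$\{|x''|\le\delta r\}$ and is a graph over a subset of $\R^n$ containing
$\{|x'|<(1-\delta)r\}$. Consider the map
$$
\Psi(x)=\big(x',\,(|x''|-\delta r)_+\big)\in\R^{n+1}_+:=\R^n\times[0,\infty).
$$
It is $1$-Lipschitz and satisfies $|\Psi(x)|\ge|x|-\delta r$. The chain
$\Psi_\#(M\cap B_r)$ has top dimension in $\R^{n+1}$, so it is a measurable set
$E\subset\R^{n+1}_+$, and $|E|\le\Ha^{n+1}(M\cap B_r)$.

For a.e.\ $r$, the boundary of $M\cap B_r$ is the sum of $\Sigma\cap B_r$ and a chain
supported in $\partial B_r$. The image of the latter under $\Psi$ misses the ball
$B'=B(0,(1-\delta)r)$ of $\R^{n+1}$. Hence, inside $B'$,
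$$
\partial E=\Psi_\#(L\cap B_r)+\Psi_\#\big((\Sigma\triangle L)\cap B_r\big).
$$
Inside $B'$ the first term coincides with $\partial\R^{n+1}_+$. The second has mass
$o(r^n)$ by \eqref{approx}. Therefore $\R^{n+1}_+\setminus E$ has perimeter $o(r^n)$ in
$B'$. This set fills at most half of $B'$, so the relative isoperimetric inequality gives
$|B'\cap\R^{n+1}_+\setminus E|=o(r^{n+1})$. Consequently
$$
\Ha^{n+1}(M\cap B_r)\ge\tfrac12\,\omega(1-\delta)^{n+1}r^{n+1}-o(r^{n+1})
$$
for a.e.\ small $r$. The left-hand side is monotone in $r$, so this holds for all small
$r$. It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fill}]
If $V$ is a linear subspace of dimension $n+1$, differentiation gives
\begin{equation}\label{div}
\dv_VK_\eps(z)=P_\eps(z)+(n+1)c_n\frac{\dist(z,V)^2}{(|z|^2+\eps^2)^{(n+3)/2}},
\qquad
P_\eps(z)=\frac{(n+1)c_n\,\eps^2}{(|z|^2+\eps^2)^{(n+3)/2}} .
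\end{equation}
The divergence theorem on large balls of $V$ shows that
\begin{equation}\label{mass}
\int_VP_\eps\,d\Ha^{n+1}=c_n\Ha^n(\mathbb S^n)=2 .
\end{equation}
Applying Lemma \ref{lem:var} to $X(x)=K_\eps(x-y)$ we get
$$
q_\eps(y)=\int_MP_\eps(x-y)\,d\Ha^{n+1}(x)
+(n+1)c_n\int_M\frac{\dist(y,x+T_xM)^2}{(|x-y|^2+\eps^2)^{(n+3)/2}}\,d\Ha^{n+1}(x).
$$
Both terms are non-negative, and the second increases to $b(y)$ as $\eps\to0$. To treat the
first, write $P_\eps(z)=\eps^{-n-1}\phi(|z|/\eps)$, where $\phi$ decreases to zero. Then
$$
\int_MP_\eps(x-y)\,d\Ha^{n+1}(x)
=\int_0^\infty|\phi'(s)|\,\frac{\Ha^{n+1}(M\cap B(y,\eps s))}{\eps^{n+1}}\,ds .
$$
By Fatou's lemma and Lemma \ref{lem:dens}, for $\Ha^n$-a.e.\ $y\in\Sigma$ the lower limit
of this expression is at least $\frac12\int_0^\infty|\phi'(s)|\,\omega s^{n+1}ds$. This
equals $1$ by \eqref{mass}.
\end{proof}

\section{Proof of Lemma \ref{lem:codim}}\label{sec:codim}

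In this section $\Omega$, $\nu$ and $\kappa$ are as in Lemma \ref{lem:codim}, and
$$
\mu=\Ha^n|_{\partial^*\Omega},\qquad R=R_\mu,\qquad G=G_\Omega,\qquad\|R\|\le1 .
$$
We will repeatedly use the identity $\int x\cdot\nu\,d\mu=(n+1)|\Omega|$. We first split
$R^*$, acting on normal fields, into a local term and an absolutely convergent integral.
This is a weak form of the classical jump relation for the double layer potential.

\begin{lem}\label{lem:gauss}
For $g\in C^\infty(\R^{n+1})$ and $\mu$-a.e.\ $y$,
\begin{equation}\label{gauss}
R^*(g\nu)(y)=g(y)+\int_\Omega\nabla g(x)\cdot K(x-y)\,dx .
\end{equation}
Moreover, $R\one=\nu$.
\end{lem}

\begin{proof}
By the Gauss--Green formula and \eqref{div},
$$
\int K_\eps(x-y)\cdot g(x)\nu(x)\,d\mu(x)
=\int_\Omega g(x)P_\eps(x-y)\,dx+\int_\Omega\nabla g(x)\cdot K_\eps(x-y)\,dx .
$$
Both terms on the right are bounded uniformly in $\eps$ and $y$. The set $\Omega$ has
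density $1/2$ at each $y\in\partial^*\Omega$, and $P_\eps/2$ is a radially decreasing
approximate identity by \eqref{mass}. So the first term tends to $g(y)$. The second
converges by dominated convergence. In view of \eqref{adj}, this proves \eqref{gauss}.

In particular $R^*\nu=\one$. Hence
$$
\|R\one-\nu\|_2^2=\|R\one\|_2^2-2\langle\one,R^*\nu\rangle+P(\Omega)
=\|R\one\|_2^2-\|\one\|_2^2\le0 . \qedhere
$$
\end{proof}

\begin{lem}\label{lem:moment}
We have $\int y\cdot G(y)\,d\mu(y)=(n+1)\kappa|\Omega|$.
\end{lem}

\begin{proof}
Define
$$
U(x)=c_n\int|x-y|^{1-n}\,d\mu(y),\qquad Z(x)=\int K(x-y)\,d\mu(y),\qquad x\in\R^{n+1}.
$$
By \eqref{growth}, $U$ is bounded and continuous. The field $Z$ is locally integrable, and
$\nabla U=-(n-1)Z$ in the sense of distributions. Since $R\one=\nu$, we have
$\langle\one,R^*(g\nu)\rangle=\int g\,d\mu$. Integrating \eqref{gauss} against $\mu$
therefore gives
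\begin{equation}\label{orth}
\int_\Omega\nabla g\cdot Z\,dx=0,\qquad g\in C^\infty(\R^{n+1}).
\end{equation}

We claim that $U$ is a.e.\ constant on $\Omega$. This is trivial for $n=1$, so let $n\ge2$.
Then $U$ is a multiple of the Newtonian potential of a measure of finite energy, and so
$\nabla U\in L^2(\R^{n+1})$. Taking for $g$ in \eqref{orth} the mollifications of $U$ and
passing to the limit, we get $\int_\Omega|\nabla U|^2dx=0$. Let $\Omega^{(1)}$ be the set
of points at which $\Omega$ has density $1$. By the coarea formula, for a.e.\ $t$ the set
$E_t=\{U>t\}$ has locally finite perimeter and
$\Ha^n(\partial^*E_t\cap\Omega^{(1)})=0$. For such $t$, by \cite[Theorem 16.3]{Ma},
$$
P(\Omega\cap E_t)+P(\Omega\setminus E_t)
=P(\Omega)+2\Ha^n\big(\partial^*E_t\cap\Omega^{(1)}\big)=P(\Omega).
$$
Since $\Omega$ is indecomposable, $|\Omega\cap E_t|$ equals $0$ or $|\Omega|$. This proves
the claim.

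Let $\gamma$ be the constant in question. By continuity, $U=\gamma$ also on
$\partial^*\Omega$. Now \eqref{weak} with $f=\one$ and $F(x)=x$ yields
$$
\gamma P(\Omega)=\int U\,d\mu=2\langle R\one,x\rangle=2\int x\cdot\nu\,d\mu=2(n+1)|\Omega|,
$$
that is, $\gamma=(n+1)\kappa$. Finally, we write $y=(y-x)+x$ and use \eqref{orth} with
$g(x)=|x|^2/2$ to obtain
$$
\int y\cdot G(y)\,d\mu(y)=\int_\Omega\int y\cdot K(y-x)\,d\mu(y)\,dx
=\int_\Omega\big(U(x)-x\cdot Z(x)\big)\,dx=\gamma|\Omega| . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:codim}]
Consider the fields
$$
F_j(x)=x_j\nu(x)-\kappa e_j,\qquad j=1,\dots,n+1 .
$$
Since $\kappa P(\Omega)=2|\Omega|$,
\begin{equation}\label{in}
\sum_j\|F_j\|_2^2=\int|x|^2\,d\mu-2\kappa\int x\cdot\nu\,d\mu+(n+1)\kappa^2P(\Omega)
=\int|x|^2\,d\mu .
\end{equation}
By \eqref{gauss}, $R^*(x_j\nu)=x_j-G_j$. By skew-adjointness and Lemma \ref{lem:gauss},
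$R^*e_j=-R_j\one=-\nu_j$. Thus, with $W=G-\kappa\nu$,
$$
R^*F_j=x_j-W_j .
$$
Lemma \ref{lem:moment} says precisely that $\int x\cdot W\,d\mu=0$. Hence
\begin{equation}\label{out}
\sum_j\|R^*F_j\|_2^2=\int|x|^2\,d\mu+\int|W|^2\,d\mu .
\end{equation}
As $\|R^*\|\le1$, a comparison of \eqref{in} and \eqref{out} shows that $W=0$ $\mu$-a.e.
\end{proof}

\section{Appendix: proof of Proposition \ref{pro:symbol}}

We use the standard correspondence between classical pseudodifferential operators and
kernels with polyhomogeneous expansions at the diagonal, see \cite[Chapter 7]{Ta}. Under
it, the principal symbol is the Fourier transform of the leading term of the kernel. All
kernels are taken with respect to $\Ha^n|_\Sigma$. For $y$ near $x$ we write $y=\exp_xv$
with $v\in T_xM$, $M=\Sigma$. Then
\begin{equation}\label{taylor}
(y-x)^\perp=\tfrac12A(v,v)+O(|v|^3),\qquad
|x-y|^2=|v|^2-\tfrac1{12}|A(v,v)|^2+O(|v|^5),
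\end{equation}
where $\perp$ refers to $T_x\Sigma$. We put $\theta=\xi/|\xi|$ and $a=A(\theta,\theta)$.
With the convention $\widehat k(\xi)=\int_{\R^n}k(v)e^{-iv\cdot\xi}\,dv$, the Fourier
transforms of $\frac{c_n}{n-1}|v|^{1-n}$ and of the finite part of $c_n|v|^{-n-1}$ are
$|\xi|^{-1}$ and $-|\xi|$, respectively.

Let $\mathcal S$ be the operator with kernel $\frac{c_n}{n-1}|x-y|^{1-n}$, and let
$\mathcal N$ be the one with kernel $K(x-y)^\perp$. Both have order $-1$. Splitting $Rf$
into its tangential and normal parts gives $Rf=-\nabla_\Sigma\mathcal Sf+\mathcal Nf$.
Therefore
\begin{equation}\label{split}
R^*R=\mathcal S\mathcal L\mathcal S+\mathcal N^*\mathcal N,
\end{equation}
where $\mathcal L$ is the non-negative Laplace--Beltrami operator of $\Sigma$. By
\eqref{taylor}, the kernel of $\mathcal N$ has leading term
$-\frac{c_n}2A(v,v)|v|^{-n-1}$. So the principal symbol of $\mathcal N$ is
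\begin{equation}\label{symN}
-\frac12\sum_{i,j}A_{ij}\,\partial_i\partial_j|\xi|=-\frac{H-a}{2|\xi|}.
\end{equation}

Next we compare $\mathcal S$ with $\mathcal L^{-1/2}$, the latter being defined as zero on
the kernel of $\mathcal L$. Modulo a smoothing operator,
$\mathcal L^{-1/2}=\pi^{-1/2}\int_0^1e^{-t\mathcal L}\,t^{-1/2}\,dt$. The
Minakshisundaram--Pleijel expansion of the heat kernel, see \cite{BGM}, begins with
$$
(4\pi t)^{-n/2}e^{-|v|^2/(4t)}
\Big(1+\tfrac1{12}\Ric(v,v)+\tfrac t6\Scal+\cdots\Big).
$$
The omitted terms contribute to $\mathcal L^{-1/2}$ an operator of order $-4$. The term $1$
contributes the kernel $\frac{c_n}{n-1}|v|^{1-n}$, up to a smooth function. The next two
terms contribute an operator of order $-3$ with principal symbol
\begin{equation}\label{symL}
-\frac1{12}\sum_{i,j}\Ric_{ij}\,\partial_i\partial_j|\xi|^{-1}+\frac{\Scal}{12\,|\xi|^3}
=\frac{2\Scal-3\Ric(\theta,\theta)}{12\,|\xi|^3}.
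\end{equation}
On the other hand, by \eqref{taylor}, the kernel of $\mathcal S$ is
$$
\frac{c_n}{n-1}|v|^{1-n}+\frac{c_n}{24}\,|A(v,v)|^2\,|v|^{-n-1}+\cdots,
$$
again up to order $-4$. The Fourier transform of the second term is
\begin{equation}\label{symS}
-\frac1{24}\sum_{i,j,k,l}A_{ij}\cdot A_{kl}\;\partial_i\partial_j\partial_k\partial_l|\xi|
=\frac{|H|^2+2|A|^2-6H\cdot a-12|A\theta|^2+15|a|^2}{24\,|\xi|^3}.
\end{equation}
The Gauss equations give $\Ric(\theta,\theta)=H\cdot a-|A\theta|^2$ and
$\Scal=|H|^2-|A|^2$. Subtracting \eqref{symL} from \eqref{symS}, we see that
$\mathcal S-\mathcal L^{-1/2}$ has order $-3$ and principal symbol
$$
\sigma(\xi)=\frac{-|H|^2+2|A|^2-6|A\theta|^2+5|a|^2}{8\,|\xi|^3}.
$$
Hence $\mathcal S\mathcal L\mathcal S-\id$ has order $-2$ and principal symbol
$2|\xi|\sigma(\xi)$. Together with \eqref{split} and \eqref{symN} this gives
$$
p(\theta)=2\sigma(\theta)+\tfrac14|H-a|^2
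=\tfrac12\big(|A|^2-H\cdot a-3|A\theta|^2+3|a|^2\big).
$$
The mean values of $a$, $|A\theta|^2$ and $|a|^2$ over the unit sphere are
$$
\frac Hn,\qquad\frac{|A|^2}n,\qquad\frac{|H|^2+2|A|^2}{n(n+2)},
$$
respectively. Substituting them yields the stated mean value of $p$. \qed

\end{document}
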